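\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\begin{center}
{\bf\LARGE A short derivation of the spectrum of the Sierpinski gasket with one side removed}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Let $\Omega$ be the Sierpinski gasket $\SG$ without its top vertex and bottom side. H. Qiu described the Dirichlet and Neumann spectra of $\Omega$ by a weak form of spectral decimation, and deduced that the Dirichlet counting functions of $\SG$ and $\Omega$ satisfy $0\le\rho^0(x)-\rho^\Omega(x)\le Cx^{\log2/\log5}\log x$. We give short proofs. The comparison, without the logarithm, takes one application of the min-max principle. The description comes from a one-line recursion for a Dirichlet-to-Neumann function. This recursion has a rational fixed point, which also gives the Neumann spectrum in closed form. It turns out that Neumann eigenvalues of different types can coincide, so Qiu's disjoint union of types has to be read as a direct sum of eigenspaces. We do not decide whether such coincidences occur in the Dirichlet case.

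\section{Introduction}

The Laplacian on the Sierpinski gasket $\SG$ was constructed probabilistically by Kusuoka \cite{Ku} and Goldstein \cite{Go}, and analytically by Kigami \cite{Ki1}. Following Rammal and Toulouse \cite{RT}, Fukushima and Shima \cite{FS} obtained all its eigenvalues from backward orbits of the polynomial $z(5-z)$. Their method is called \emph{spectral decimation}. Refining \cite{FS,KL}, Kigami \cite{Ki2} proved that the Dirichlet eigenvalue counting function satisfies
\begin{equation}\label{weyl}
\rho^0(x)=g(\log x)x^{\log3/\log5}+O(1),
\end{equation}
where $g$ is $\log5$-periodic, right-continuous but discontinuous, and bounded away from $0$ and $\infty$.

Let $q_0$ be the top vertex of $\SG$, $L$ the bottom side, and $\Omega=\SG\setminus(\{q_0\}\cup L)$. Owen and Strichartz \cite{OS} asked for the spectrum of such domains. Qiu \cite{Q} showed that the eigenspaces on $\Omega$ are spanned by \emph{localized}, \emph{primitive} and \emph{miniaturized} eigenfunctions, counted each type, and obtained the primitive eigenvalues as limits of graph eigenvalues obeying a \emph{weak spectral decimation}. From this description he derived the bound $0\le\rho^0(x)-\rho^\Omega(x)\le Cx^{\log2/\log5}\log x$ and its Neumann analogue. His proof uses sign computations for several families of determinants, a construction of limit eigenfunctions, and a trace formula for completeness.

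More is now known about the asymptotics. Kajino \cite{Ka} expanded the partition function, and Gu and Qiu \cite{GQ} used renewal theorems to obtain a second term of the counting function for a class of domains containing $\Omega$. Their result already removes the logarithm. We know of no other proof of the description of the spectrum.

Here we reprove both the description (Theorems \ref{structure}--\ref{limit}) and the comparison. Write $\rho^\Omega$ and $\rho^\Omega_N$ for the Dirichlet and Neumann counting functions of $\Omega$.

\medskip
\noindent{\bf Theorem \ref{count}.} \emph{There is a constant $C$ such that, for all large $x$,}
$$0\le\rho^0(x)-\rho^\Omega(x)\le\rho^\Omega_N(x)-\rho^\Omega(x)\le Cx^{\log2/\log5}.$$

By (\ref{weyl}), both counting functions of $\Omega$ are therefore $g(\log x)x^{\log3/\log5}+O(x^{\log2/\log5})$. The proof is one paragraph of Dirichlet--Neumann bracketing, a technique used on fractals in \cite{KL}. It needs neither decimation nor renewal theory.

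For the description, we split $L^2(\Omega)$ by reflections, as Naimark and Solomyak \cite{NS} do for regular trees. In each symmetry class, the primitive Dirichlet or Neumann graph eigenvalues are the poles or zeros of a decreasing rational function $M_m$. One step of decimation expresses $M_{m+1}$ through $M_m$, and weak spectral decimation becomes the interlacing of zeros and poles. The min-max principle then gives the limit and completeness together. The three types, the graphs and the statement of weak decimation are Qiu's. Treating decimation through Schur complements and Dirichlet-to-Neumann maps goes back to \cite{MT,Sa}. The closed form of the Neumann spectrum (Theorem \ref{neumann}) appears to be new.

One assertion of \cite{Q} is not reproved. Besides the independence of eigenfunctions of different types, it is asserted there that their eigenvalues are different numbers. This is false for the Neumann problem. For the Dirichlet problem we prove only part of it, and we have not found a complete argument in \cite{Q}. Our multiplicity formula (\ref{mult}) does not depend on it.

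Section 2 recalls spectral decimation. Section 3 states the results and proves the comparison. Sections 4--6 prove the description for both boundary conditions at once. Section 7 solves the Neumann problem explicitly, and Section 8 discusses coincidences.

\section{Spectral decimation on $\SG$}

We use the standard theory in \cite{Ki3,St}. Let $V_0=\{q_0,q_1,q_2\}$ be the corners of $\SG$, $F_ix=(x+q_i)/2$, and $\mu$ the standard measure. Let $\Gamma_m$ be the level $m$ graph, with vertex set $V_m$. For a function on a graph, $E(u)$ is the sum of $(u(x)-u(y))^2$ over the edges. The energy $\E(u)$ is the increasing limit of $(5/3)^mE(u|_{\Gamma_m})$. Its domain is $\F$, and $\F_0=\{u\in\F:u|_{V_0}=0\}$. Harmonic interpolation from $V_m$ is an $\E$-orthogonal projection, and the interpolant has energy $(5/3)^mE(u|_{\Gamma_m})$. The oscillation of $u$ on an $m$-cell is at most $C(3/5)^{m/2}$ times the square root of its energy on that cell.

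All our graphs are unions of triangles $T$. On such a graph, put
$$\langle u,v\rangle=\frac12\sum_T\sum_{x\in T}u(x)v(x),\qquad
\partial_zu(x)=\sum_{T\ni x}\Big[\big(2-\tfrac z2\big)u(x)-\sum_{y\in T\setminus\{x\}}u(y)\Big].$$
We call $\partial_zu$ the \emph{flux}. It satisfies $\sum_xv(x)\partial_zu(x)=E(u,v)-z\langle u,v\rangle$. At a vertex of two triangles, $\partial_zu=0$ is the equation $-\Delta_mu=zu$ for the graph Laplacian. At a vertex of one triangle it is the Neumann condition defined by even reflection. Since $E(u)\le6\langle u,u\rangle$ on each triangle, all graph eigenvalues lie in $[0,6]$. Set
$$f(z)=z(5-z),\qquad\phi_\pm(y)=\frac{5\pm\sqrt{25-4y}}2,\qquad\kappa(z)=\frac{6-z}{(2-z)(5-z)}.$$

\begin{lemma}\label{schur}
Subdivide a triangle $x_0x_1x_2$ into three, with midpoint $y_i$ opposite $x_i$, and let $z\ne2,5$. The equations $\partial_zu(y_i)=0$ have the unique solution
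\begin{equation}\label{ext}
u(y_i)=\frac{(4-z)(u(x_{i+1})+u(x_{i-1}))+2u(x_i)}{(2-z)(5-z)}.
\end{equation}
The flux $\partial_zu(x_i)$ in the subdivided triangle is $\kappa(z)$ times the flux $\partial_{f(z)}u(x_i)$ in the original one.
\end{lemma}

\begin{proof}
The system has determinant $(2-z)(5-z)^2$, and (\ref{ext}) solves it. Substitute (\ref{ext}) in $(2-z/2)u(x_0)-u(y_1)-u(y_2)$ and use $4-f(z)=(1-z)(4-z)$.
\end{proof}

The function $\Phi(z)=\frac32\lim_n5^n\phi_-^{(n)}(z)$ is continuous and strictly increasing on $[0,6]$. It satisfies $\Phi\circ\phi_-=\Phi/5$ and $\Phi(z)\sim\frac32z$ as $z\to0$. For $\lambda\ge0$, define $z_m(\lambda)=\Phi^{-1}(5^{-m}\lambda)<1$ when $\lambda<5^m\Phi(1)$, and extend to smaller $m$ by $z_m=f(z_{m+1})$. Put
$$\Lambda_m(c)=\{\lambda>0:z_m(\lambda)=c\}.$$
This is the set of positive limits $\frac32\lim5^nz_n$, where $z_m=c$ and $z_{n+1}=\phi_\pm(z_n)$ with finitely many plus signs.

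\begin{proposition}[\cite{FS}; {\cite[Chapter 3]{St}}]\label{FSprop}
If $m\ge1$ and $0\le\lambda<5^m\Phi(1)$, restriction to $V_m$ maps the Dirichlet (Neumann) $\lambda$-eigenspace of $\SG$ bijectively onto the Dirichlet (Neumann) $z_m(\lambda)$-eigenspace of $\Gamma_m$. The inverse is obtained by iterating (\ref{ext}).
\end{proposition}

\section{The structure of the spectra on $\Omega$}

\subsection{The eigenvalue problems}

Words $w$ always have letters in $\{1,2\}$. The cells $F_w\SG$ with $|w|=m$ are the \emph{bottom} $m$-cells. The other $m$-cells form the set $K_m=\bigcup_{|w|<m}F_wF_0\SG$, which meets the bottom cells in the $2^m$ points of $B_m=\{F_wq_0:|w|=m\}$.

The Neumann form domain $\F^N$ consists of the continuous functions on $\SG\setminus L=\bigcup_mK_m$ whose energies on the cells $F_wF_0\SG$ have a finite sum $\E(u)$. On $\F$ this sum is the usual energy, because the energy on the bottom $m$-cells tends to $0$. Indeed, a nonconstant harmonic function is nonconstant on $F_0\SG$, so the decay is geometric for harmonic functions, and piecewise harmonic functions are dense. The Dirichlet form domain is $\F^D=\{u\in\F:u=0\text{ on }\{q_0\}\cup L\}$. Thus $\F^D\subset\F_0\subset\F^N$.

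Each point of $\Omega$ is joined to $q_0$ by a chain of cells $F_wF_0\SG$ with at most one of each level. Summing oscillations gives
\begin{equation}\label{poincare}
\sup|u-u(q_0)|^2\le C_0\,\E(u),\qquad u\in\F^N.
\end{equation}
Write $\|\cdot\|$ for the norm of $L^2(\mu)$. The functions with $\E(u)+\|u\|^2\le1$ are uniformly bounded, and equicontinuous on each $K_m$. Hence both forms have discrete spectrum.

Let $\Omega_m$, $m\ge1$, be the graph formed by the triangles of $\Gamma_m$ that belong to cells of $K_m$. A Neumann eigenfunction on $\Omega_m$ has zero flux everywhere. A Dirichlet eigenfunction vanishes on $\{q_0\}\cup B_m$ and has zero flux elsewhere. These are the continuous and discrete problems of \cite{Q}.

\subsection{The three types}

Let $\sigma_w$ reflect $F_w(\SG\setminus L)$ in its vertical axis and fix all other points. This piece is attached to the rest only at $F_wq_0$, so $\sigma_w$ preserves $\mu$, $\E$, $\F^D$ and $\F^N$. Let $I_k$ be the space of $L^2$ functions fixed by all $\sigma_w$ with $|w|\ge k$, and put
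$$H^+=I_0,\qquad H_w=\{u\in I_{|w|+1}:u\circ\sigma_w=-u\},\qquad H^-=H_\emptyset.$$
Taking even and odd parts on each bottom $k$-cell gives $I_{k+1}=I_k\oplus\bigoplus_{|w|=k}H_w$. Since $I_k\supset L^2(K_k)$, it follows that
\begin{equation}\label{split}
L^2(\Omega)=H^+\oplus\bigoplus_wH_w.
\end{equation}
Every closed subspace invariant under the $\sigma_w$, such as an eigenspace, splits accordingly. Functions in $H_w$ vanish outside $F_w\SG$, and those of finite energy vanish at $F_wq_0$. So $u\mapsto u\circ F_w$ identifies the eigenvalue problem on $H_w$ with that on $H^-$, dividing eigenvalues by $5^{|w|}$.

The same splitting holds on $\Omega_m$, with $|w|<m$. There $H_w$ is a copy of $H^-$ on $\Omega_{m-|w|}$, with the same eigenvalues.

\begin{definition}
An eigenfunction on $\Omega$ is \emph{localized} if it vanishes outside some $K_m$. An eigenfunction on $\Omega_m$ is localized if its values and its flux vanish on $B_m$. An eigenfunction orthogonal to the localized ones is \emph{symmetric primitive} if it lies in $H^+$, \emph{skew-symmetric primitive} if it lies in $H^-$, and \emph{miniaturized} if it lies in some $H_w$ with $w\ne\emptyset$.
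\end{definition}

The reflections preserve localized eigenfunctions. Hence (\ref{split}) shows that every eigenspace is the orthogonal sum of its localized, primitive and miniaturized parts, and that the miniaturized eigenfunctions are the contracted copies of skew-symmetric primitive ones.

\subsection{The results}

For $*\in\{D,N\}$, let $\PP^{\pm,*}$ and $\PP_m^{\pm,*}$ be the sets of primitive eigenvalues in $H^\pm$ on $\Omega$ and on $\Omega_m$. Put
$$d_m=\frac{3^m+1}2-2^m,\qquad d_m^N=d_m,\qquad d_m^D=d_m-1.$$

\begin{theorem}\label{structure}
For either boundary condition, the $\lambda$-eigenspace on $\Omega$ has dimension
\begin{equation}\label{mult}
\ell(\lambda)+\mathbf 1_{\PP^{+,*}}(\lambda)+\mathbf 1_{\PP^{-,*}}(\lambda)+\sum_{k\ge1}2^k\,\mathbf 1_{\PP^{-,*}}(5^{-k}\lambda).
\end{equation}
The four terms are the dimensions of its localized, symmetric primitive, skew-symmetric primitive and miniaturized parts. For $m\ge2$, $\ell=d_{m-1}$ on $\Lambda_m(5)$ and $\ell=d_m^*$ on $\Lambda_{m+1}(3)$. These sets are the $5$-series and the $6$-series born at level $m$. Elsewhere $\ell=0$.
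\end{theorem}

In the next two theorems $\PP_m=\{\lambda_{m,1}<\dots<\lambda_{m,n_m}\}$ is any one of the four families, and $\lambda_{m,0}=0$.

\begin{theorem}[weak spectral decimation]\label{weak}
Let $m\ge2$. Each $\lambda_{m,k}$ has a one-dimensional primitive eigenspace in its symmetry class, and
$$\sharp\PP_m^{+,D}=5\cdot2^{m-2}-2,\quad\sharp\PP_m^{-,D}=2^m-2,\quad\sharp\PP_m^{+,N}=2^m,\quad\sharp\PP_m^{-,N}=2^m-1.$$
For each $\lambda_{m,k}>0$ and each sign, $\PP_{m+1}$ has exactly one element $\widetilde\phi_\pm(\lambda_{m,k})$ strictly between $\phi_\pm(\lambda_{m,k-1})$ and $\phi_\pm(\lambda_{m,k})$. In the Dirichlet case there are two more elements, one in $(\phi_-(\lambda_{m,n_m}),\phi_+(\lambda_{m,n_m}))$ and one in $(5,6)$. In the Neumann case the remaining elements are $6$ and, for the symmetric family, $0$.
\end{theorem}

\begin{theorem}\label{limit}
The limits $\pi_k=\frac32\lim_m5^m\lambda_{m,k}$ exist and satisfy $\pi_1<\pi_2<\cdots$. They are all the primitive eigenvalues of the family on $\Omega$, counted with multiplicity.
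\end{theorem}

Note that $\widetilde\phi_-(\lambda_{m,k})=\lambda_{m+1,k}$, and that each graph eigenvalue has at most one parent. So Theorem \ref{limit} says that the positive primitive eigenvalues correspond bijectively to the maximal $\widetilde\phi_\pm$-orbits with finitely many plus signs. This is the formulation in \cite{Q}.

\begin{theorem}\label{neumann}
We have
$$\PP^{+,N}=\{0\}\cup\bigcup_{m\ge1}\Lambda_m(3),\qquad\PP^{-,N}=\Lambda_1(1)\cup\bigcup_{m\ge2}\Lambda_m(3).$$
The Neumann spectrum consists of the simple eigenvalue $0$ and the following disjoint series:
$$\begin{array}{c|ccc}
\text{series}&\Lambda_m(1),\ m\ge1&\Lambda_m(3),\ m\ge1&\Lambda_m(5),\ m\ge3\\ \hline
\text{multiplicity}&2^{m-1}&(3^{m-1}+1)/2&(3^{m-1}+1)/2-2^{m-1}
\end{array}$$
\end{theorem}

\begin{theorem}\label{count}
There is a constant $C$ such that, for all large $x$,
$$0\le\rho^0(x)-\rho^\Omega(x)\le\rho^\Omega_N(x)-\rho^\Omega(x)\le Cx^{\log2/\log5}.$$
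\end{theorem}

\begin{proof}
The first two inequalities follow from $\F^D\subset\F_0\subset\F^N$. Let $m$ be the least integer with $5^m>C_0x$, and put $a(u)=\E(u)-x\|u\|^2$. In the span of the Neumann eigenfunctions with eigenvalue at most $x$, let $X$ be the subspace of functions vanishing on $\{q_0\}\cup B_m$. Write $u\in X$ as $u'+u''$, where $u'=u\mathbf 1_{K_m}\in\F^D$. Rescaling (\ref{poincare}) to each bottom $m$-cell gives $\|u''\|^2\le C_05^{-m}\E(u'')$, so $a(u'')>0$ unless $u''=0$. But $a(u')+a(u'')=a(u)\le0$. Hence $a(u')\le0$, and $u\mapsto u'$ is injective. By the min-max principle,
$$\rho^\Omega(x)\ge\dim X\ge\rho_N^\Omega(x)-2^m-1.$$
Finally, $2^m\le2(C_0x)^{\log2/\log5}$.
\end{proof}

\section{Primitive graph eigenvalues}

We consider three spaces $U$ of functions on $\Omega_m$: in case $+N$ the space $H^+$, in case $+D$ its subspace $\{u(q_0)=0\}$, and in case $-$ the space $H^-$. In the last case both the value and the flux vanish at $q_0$, so it serves for both boundary conditions.

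Let $p=F_1^mq_0$. By symmetry there is a unique $e\in U$ supported on $B_m$ with $e(p)=1$. On $B_m$, the values and the flux of any $u\in U$ are multiples of $e$. Call $u\in U$ a \emph{$z$-solution} if $E(u,v)=z\langle u,v\rangle$ for all $v$ in $U_0=\{v\in U:v|_{B_m}=0\}$. This means that $\partial_zu=0$ off $B_m$, except possibly at $q_0$ in case $+D$.

\begin{lemma}\label{weylfn}
There is a rational function
\begin{equation}\label{herglotz}
M_m(z)=c-\frac z2-\sum_\theta\frac{\gamma_\theta}{\theta-z},\qquad\gamma_\theta>0,\quad0<\theta\le6,
\end{equation}
such that a $z$-solution with $u(p)=1$ exists exactly when $z$ is not a pole, and then $\partial_zu(p)=M_m(z)$. In cases $+D$ and $-$, the poles are the primitive Dirichlet eigenvalues. In cases $+N$ and $-$, the zeros are the primitive Neumann eigenvalues. All these primitive eigenspaces are one-dimensional.
\end{lemma}

\begin{proof}
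Take an orthonormal eigenbasis $\psi_j$ of $E$ on $U_0$, with eigenvalues $\theta_j\in(0,6]$, and put $c_j=E(e,\psi_j)=2^m\partial_{\theta_j}\psi_j(p)$. The function $u=e+\sum a_j\psi_j$ is a $z$-solution if and only if $c_j+a_j(\theta_j-z)=0$ for all $j$. In that case
$$2^m\partial_zu(p)=E(u,e)-z\langle u,e\rangle=E(e)-2^{m-1}z-\sum_{c_j\ne0}\frac{c_j^2}{\theta_j-z}.$$
This proves the first assertion. In a Dirichlet eigenspace in $U$, the localized functions form the kernel of the functional $\partial_zu(p)$, which is nonzero exactly when $z$ is a pole. In a Neumann eigenspace they form the kernel of $u(p)$, which is nonzero exactly when $M_m(z)=0$.
\end{proof}

A function of the form (\ref{herglotz}) decreases strictly from $+\infty$ to $-\infty$ on each of the intervals into which its poles cut $\mathbb R$. In particular it has exactly one zero in each.

\begin{lemma}\label{recursion}
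The function $h_m(z)=\kappa(z)M_m(f(z))$ also has the form (\ref{herglotz}), and
\begin{equation}\label{rec}
M_{m+1}(z)=1-\frac z2-\frac2{2-z/2+h_m(z)}.
\end{equation}
In the cases $+D$, $-$, $+N$, the initial function $M_1(z)$ is $1-\frac z2$, $3-\frac z2$, $\frac{z(z-6)}{2(4-z)}$ respectively.
\end{lemma}

\begin{proof}
Let $\Omega_m'$ be $\Omega_m$ with every triangle subdivided. The computation in Lemma \ref{weylfn} applies to $\Omega_m'$, and by Lemma \ref{schur} the function it produces is $h_m$. We obtain $\Omega_{m+1}$ by hanging a triangle from each point of $B_m$ in $\Omega_m'$. For generic $z$, take the solution with value $1$ at the two lower vertices of the leftmost new triangle, and let $a$ be its value at the top vertex. Zero flux there means $(h_m(z)+2-z/2)a=2$. The flux at a lower vertex is $1-z/2-a$. This is (\ref{rec}). The initial functions are read off from the single triangle $\Omega_1$.
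\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
We first locate the poles of $h_m$. Since $\kappa(6)=0$ and $f(6)=-6$, we have $h_m(6)=0$, and so $M_{m+1}(6)=0$. Thus $M_m(6)=0$, except for $m=1$ in case $+D$, and all poles of $M_m$ lie in $(0,6)$. Also $M_m(0)=2^{-m}E(u)$ for the $0$-solution with $u(p)=1$. This is zero in case $+N$ and positive otherwise. Now $\kappa$ has simple poles at $2$ and $5$, with $f(2)=6$ and $f(5)=0$. So the poles of $h_m$ are:
\begin{itemize}
\item the points $\phi_\pm(\theta)$, for each pole $\theta$ of $M_m$;
\item the point $5$, in cases $+D$ and $-$;
\item the point $2$, only for $m=1$ in case $+D$.
\end{itemize}
By (\ref{rec}), the poles of $M_{m+1}$ are the zeros of $2-z/2+h_m(z)$. There is exactly one in each interval into which the poles of $h_m$ cut $\mathbb R$, and all lie in $(0,6)$. This is the Dirichlet assertion. The counts follow from $n_{m+1}=2n_m+2$, with $n_2=3$ in case $+D$ and $n_2=2$ in case $-$.

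For the Neumann assertion, let $m\ge1$ and let $M_m$ have $n_m$ zeros, hence $n_m-1$ poles. By the list above, $M_{m+1}$ has $2n_m$ zeros in case $+N$ and $2n_m+1$ in case $-$. This gives the counts, as $n_1=2$ and $n_1=1$ respectively. To find the zeros, use the identity
$$\Big(1-\frac z2\Big)\Big(2-\frac z2+h_m(z)\Big)-2=\frac{6-z}{2(5-z)}\Big(M_m(f(z))-\frac{f(z)}2\Big).$$
It shows that $M_{m+1}(z)=0$ whenever $z\ne5$ and $y=f(z)$ solves $M_m(y)=y/2$. The last equation has one solution $y_k$ in the interval of continuity of $M_m$ containing $\lambda_{m,k}$. By monotonicity $\lambda_{m,k-1}<y_k<\lambda_{m,k}$, except that $y_1=0$ in case $+N$. The points $\phi_\pm(y_k)$ other than $5$, together with $6$, are as many as the zeros of $M_{m+1}$, so they are all of them.
\end{proof}

\section{Localized eigenvalues}

\begin{lemma}\label{loc}
For $m\ge2$, the localized eigenvalues on $\Omega_m$ are $6$ with multiplicity $d_m^*$, $5$ with multiplicity $d_{m-1}$, and the numbers $z\ne2$ for which $f(z)$ is a localized eigenvalue on $\Omega_{m-1}$. In the last case the localized eigenspaces correspond under (\ref{ext}).
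\end{lemma}

\begin{proof}
The graph $\Omega_m$ has $3^m-2^m$ triangles and $d_{m+1}+2^m$ vertices. There are no localized eigenfunctions on $\Omega_1$. For $m\ge2$, Theorem \ref{weak} shows that the primitive and miniaturized eigenfunctions span a space of dimension
$$\sharp\PP_m^{+,*}+\sum_{j=1}^m2^{m-j}\,\sharp\PP_j^{-,*}=
\begin{cases}(m-\frac34)2^m,&*=D,\\ m2^m+1,&*=N.\end{cases}$$
So the localized ones span a space of dimension $\ell_m=d_{m+1}-1-(m-b)2^m$, where $b=\frac34$ for $D$ and $b=1$ for $N$. In both cases
$$\ell_2=d_2^*,\qquad\ell_{m+1}=2\ell_m+d_{m+1}.$$

The constructions of \cite{FS} fill this space. Any function on $\Omega_m'$ that has zero flux everywhere and vanishes on $B_m$ (and at $q_0$ if $*=D$) extends by zero to a localized eigenfunction on $\Omega_{m+1}$. In the notation of Lemma \ref{schur}, there are three sources of such functions.

\emph{Eigenvalue $6$.} Choose $u$ freely at the $d_{m+1}^*$ vertices of $\Omega_m$ where it need not vanish, and put $u(y_i)=\frac12(u(x_i)-u(x_{i+1})-u(x_{i-1}))$. The sum over each small triangle is zero, so $\partial_6u=0$.

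\emph{Eigenvalue $5$.} Put $u=0$ on $\Omega_m$, and choose midpoint values with sum zero in each triangle of $\Omega_m$. Then $\partial_5u=0$ at the midpoints, and the fluxes at the vertices of $\Omega_m$ add up to zero. Requiring all of them to vanish leaves dimension at least $2(3^m-2^m)-(d_{m+1}+2^m-1)=d_m$.

\emph{Other eigenvalues.} A localized eigenfunction on $\Omega_m$ has an eigenvalue $y\in(0,6]$. By Lemma \ref{schur} it extends for both values $z=\phi_\pm(y)$, except for $\phi_-(6)=2$. None of these values is $5$ or $6$.

The first source exhausts $\ell_2$. If the lemma holds for $m$, the three sources give dimension at least $d_{m+1}^*+d_m+(2\ell_m-d_m^*)=\ell_{m+1}$. So it holds for $m+1$.
\end{proof}

The spaces $\F^D$ and $\F_0$ have the same restrictions to each $K_m$, and so do $\F^N$ and $\F$. Hence the localized eigenfunctions on $\Omega$ are exactly the Dirichlet, respectively Neumann, eigenfunctions of $\SG$ that vanish outside some $K_m$. Proposition \ref{FSprop} identifies them with localized graph eigenfunctions of high level, and Lemma \ref{loc} lets us lower the level as long as $z_m(\lambda)<1$. This proves:

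\begin{lemma}\label{loclimit}
If $m\ge2$ and $0\le\lambda<5^m\Phi(1)$, restriction maps the localized $\lambda$-eigenspace on $\Omega$ bijectively onto the localized $z_m(\lambda)$-eigenspace on $\Omega_m$. It commutes with the reflections.
\end{lemma}

\section{Primitive eigenvalues of $-\Delta$ and the complete spectrum}

Fix a boundary condition and a symmetry class $H^\pm$.

\begin{lemma}\label{ritz}
Let $\theta_j$ and $\theta_{m,j}$ be the $j$th eigenvalues in this class on $\Omega$ and on $\Omega_m$, counted with multiplicity and including the localized ones. Then $\frac325^m\theta_{m,j}\to\theta_j$.
\end{lemma}

\begin{proof}
Let $S_m$ consist of the functions in $\F^*\cap H^\pm$ that are harmonic on each $m$-cell of $K_m$ and constant on each bottom $m$-cell. Restriction identifies $S_m$ with the corresponding space on $\Omega_m$, and $\E=(5/3)^mE$ on $S_m$.

These spaces increase, and their union is dense in $\F^*\cap H^\pm$. Indeed, if $u_m$ interpolates $u\in\F^N$ on $\Omega_m$ in this way, then $\E(u-u_m)=\E(u)-(5/3)^mE(u|_{\Omega_m})\to0$, and $u_m\to u$ uniformly by (\ref{poincare}). For $u\in\F^D$, first replace $u$ by $u-((-\varepsilon)\vee u)\wedge\varepsilon$. This function vanishes near $L$, has the same symmetries, and tends to $u$ in the form norm as $\varepsilon\to0$ \cite[Theorem 1.4.2]{FOT}. It follows that the $j$th max-min value of $\|u\|^2/(\E(u)+\|u\|^2)$ on $S_m$ tends to $1/(1+\theta_j)$.

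Now let $Q_m(u)=\frac233^{-m}\langle u,u\rangle$, computed on $\Omega_m$. This is a Riemann sum for $\int_{K_m}u^2d\mu$. The oscillation bound and (\ref{poincare}) give
$$\big|Q_m(u)-\|u\|^2\big|\le C\big((3/5)^{m/2}+(2/3)^m\big)\big(\E(u)+\|u\|^2\big).$$
So replacing $\|u\|^2$ by $Q_m(u)$ changes the quotient by $o(1)$, uniformly in $u$. After this replacement, the $j$th max-min value is $1/(1+\frac325^m\theta_{m,j})$.
\end{proof}

Put $\pi_{m,k}=5^m\Phi(\lambda_{m,k})$. Theorem \ref{weak} gives $\lambda_{m+1,k}\le\phi_-(\lambda_{m,k})$, so $\pi_{m,k}$ is nonincreasing in $m$. Therefore $\lambda_{m,k}=O(5^{-m})$, and $\pi_k$ exists and equals $\lim_m\pi_{m,k}$.

To separate these limits, write (\ref{rec}) as $M_{m+1}(z)=R_z(M_m(f(z)))$, where
$$R_z(t)=1-\frac z2-\frac2{2-z/2+\kappa(z)t}.$$
For $z\ne2,5,6$ this is a bijection of $\mathbb R\cup\{\infty\}$. The recursion has a fixed point:
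\begin{equation}\label{fixed}
G(z)=\frac{z(6-z)}{2(2-z)}\qquad\text{satisfies}\qquad G(z)=R_z(G(f(z))).
\end{equation}
Indeed, $6-f(z)=(2-z)(3-z)$ gives $2-z/2+\kappa(z)G(f(z))=2(2-z)/(2-f(z))$, and (\ref{fixed}) follows. (The fixed point comes from solutions that are constant along $L$: formula (\ref{ext}) turns the values $(2-f(z),2,2)$ on a triangle into $(2-z,2,2)$ on its two lower triangles.)

By (\ref{fixed}), the condition $M_m(z_m(\lambda))=G(z_m(\lambda))$ is the same for all $m\ge1$ with $\lambda<5^m\Phi(1)$. Let $\G=\{\nu_1<\nu_2<\cdots\}$ be the set of $\lambda\ge0$ that satisfy it.

\begin{lemma}\label{separate}
The set $\G$ is infinite, and $\nu_k\le\pi_k<\nu_{k+1}$ for all $k$.
\end{lemma}

\begin{proof}
Fix $k$. Since $\lambda_{m,k+2}\to0$ and zeros and poles alternate, the first $k+1$ poles of $M_m$ lie in $(0,1)$ for large $m$. The function $G$ increases on $[0,1]$, and $G(0)=0\le M_m(0)$. So $M_m-G$ has exactly one nonnegative zero before the first pole, and exactly one between any two consecutive ones of these poles. These zeros are $z_m(\nu_1),\dots,z_m(\nu_{k+1})$. As $M_m=G\ge0$ at these points, both the $k$th zero and the $k$th pole of $M_m$ lie in $[z_m(\nu_k),z_m(\nu_{k+1}))$. Thus $\nu_k\le\pi_{m,k}<\nu_{k+1}$, and $\pi_{m,k}$ is nonincreasing in $m$.
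\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Let $x>0$ not be an eigenvalue on $\Omega$, and rescale the eigenvalues on $\Omega_m$ by $z\mapsto5^m\Phi(z)$. By Lemma \ref{ritz}, for large $m$ our class has equally many eigenvalues below $x$ on $\Omega_m$ and on $\Omega$. By Lemma \ref{loclimit}, the same holds for the localized eigenvalues. Subtracting, the number of primitive eigenvalues below $x$ on $\Omega$, with multiplicity, is
$$\lim_m\sharp\{k:\pi_{m,k}<x\}=\sharp\{k:\pi_k<x\}.$$
The $\pi_k$ are distinct by Lemma \ref{separate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Formula (\ref{mult}) follows from (\ref{split}) and Theorem \ref{limit}. By Lemmas \ref{loc} and \ref{loclimit}, localized eigenfunctions arise exactly from sequences $z_m(\lambda)$ that take the value $5$ or $6$ at a level $m\ge2$ and avoid $2$ afterwards, with the multiplicity found at that level. The forward orbit $2,6,-6,\dots$ of $f$ contains neither $3$ nor $5$. So the condition says that $z_m=5$ or $z_{m+1}=3$.
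\end{proof}

\section{The Neumann case}

\begin{proof}[Proof of Theorem \ref{neumann}]
We first show that $\pi_k=\nu_k$ for the Neumann families. Since $R_0(t)=3t/(10+3t)$, there is $\delta>0$ such that $R_z^{-1}$ is $4$-Lipschitz on $[-\delta,\delta]$ for $0\le z\le\delta$. Fix $k$ and write $z_j=z_j(\pi_{m,k})$. The numbers $\pi_{m,k}$ are bounded. So we can choose $C$, and then $n$, independently of $m$, such that $\pi_{m,k}<5^n\Phi(1)$ and
$$0\le z_j,\ G(z_j)\le C5^{-j}\le\delta/2\qquad(j\ge n).$$
For $m\ge n$ we have $M_m(z_m)=0$. Downward induction with (\ref{fixed}) gives
$$|M_j(z_j)-G(z_j)|\le C4^{m-j}5^{-m}\le\delta/2\qquad(n\le j\le m).$$
Take $j=n$ and let $m\to\infty$. We get $\pi_k\in\G$, and so $\pi_k=\nu_k$ by Lemma \ref{separate}.

Next we compute $\G$. Let $Z_m$ be the set of zeros of $M_m-G$. Direct calculation gives $Z_1=\{0,3,6\}$ in case $+N$ and $Z_1=\{1,6\}$ in case $-$. By (\ref{fixed}) and $M_{m+1}(6)=G(6)=0$,
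$$Z_{m+1}\supset\{6\}\cup\big(f^{-1}(Z_m)\setminus\{2,5\}\big).$$
Starting from $Z_1$, this produces $2^m+1$ points of $Z_m$ in case $+N$ and $2^m$ in case $-$, that is, $n_m+1$ points. But $M_m-G$ has at most $n_m$ finite poles, all simple, and behaves like $-z$ at infinity. So it has at most $n_m+1$ zeros, and the inclusion is an equality. Since $\lambda\in\G$ means $z_m(\lambda)\in Z_m$ for large $m$, we obtain the stated sets $\PP^{\pm,N}$.

The series are disjoint, because the forward orbits $1,4,4,\dots$ and $3,6,-6,\dots$ and $5,0,0,\dots$ never return to $\{1,3,5\}$. The multiplicities follow from (\ref{mult}). In particular, on $\Lambda_{m+1}(3)$ with $m\ge1$, that formula gives $d_m+1+\sum_{k=0}^{m-1}2^k=(3^m+1)/2$.
\end{proof}

\section{Further discussion}

The Neumann eigenvalue $125\,\Phi(3)$ has multiplicity $5$. It has one localized, one symmetric primitive, one skew-symmetric primitive and two miniaturized eigenfunctions. So the disjoint union and the multiplicities in \cite[Theorems 3.16, 3.17]{Q} can hold only type by type, as in Theorem \ref{structure}.

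For the Dirichlet problem, too, we have proved \cite[Theorems 3.1, 3.8, 3.9]{Q} type by type. We do not know whether two terms of (\ref{mult}), or two terms of its last sum, can be nonzero at once. The completeness argument in \cite[Section 6]{Q} does not address this. The argument given there for $\PP^{+,D}\cap\PP^{-,D}=\emptyset$ applies a lemma about finite graphs to limit eigenfunctions, a step we could not justify. The recursion gives the following.

\begin{proposition}
No primitive Dirichlet eigenvalue belongs to the $6$-series. Any common element of $\PP^{+,D}$ and $\PP^{-,D}$ lies in $\Lambda_j(5)$ for some $j\ge2$.
\end{proposition}

\begin{proof}
In the coordinate $s=1/t$, the map $R_0^{-1}$ is $s\mapsto\frac3{10}(s-1)$. So for small $z$, $R_z^{-1}$ maps $\{|s|\le1\}$ into itself with Lipschitz constant $\frac12$. Iterate from $1/M_m(\lambda_{m,k})=0$ and let $m\to\infty$. With $z_j=z_j(\pi_k)$, this gives $|1/M_j(z_j)|\le1$ for all large $j$. Hence $\pi_k\notin\G$. But $\G$ contains the $6$-series, by (\ref{fixed}) and $M_j(6)=G(6)$ for $j\ge2$.

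Now suppose $\pi_k$ belongs to both families. By the contraction property, the values $M_j(z_j)$ in cases $+D$ and $-$ agree for all large $j$. They differ for $j=1$. Let $j-1$ be the last level at which they differ. Then $z_j\in\{2,5,6\}$.

If $z_j=2$, then $z_{j-1}=6$, which forces $j=2$. But $h_1(2)$ is $\infty$ in one case and $\frac23$ in the other, so the values differ at level $2$, a contradiction. If $z_j=6$, then $z_{j+1}=2$ by the first part. Differentiating (\ref{rec}) gives $h_j(2)=-\frac43M_j'(6)=2+\frac23M_{j-1}(-6)$, so the values differ at level $j+1$, again a contradiction. Hence $z_j=5$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.
\bibitem{FS} M. Fukushima and T. Shima, On a spectral analysis for the Sierpinski gasket, \emph{Potential Anal.} 1 (1992), 1--35.
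\bibitem{Go} S. Goldstein, Random walks and diffusions on fractals, in \emph{Percolation Theory and Ergodic Theory of Infinite Particle Systems}, Springer, 1987, 121--129.
\bibitem{GQ} Q. Gu and H. Qiu, BGD domains in p.c.f. self-similar sets II: spectral asymptotics for Laplacians, arXiv:2507.14858.
\bibitem{Ka} N. Kajino, Log-periodic asymptotic expansion of the spectral partition function for self-similar sets, \emph{Comm. Math. Phys.} 328 (2014), 1341--1370.
\bibitem{Ki1} J. Kigami, A harmonic calculus on the Sierpinski spaces, \emph{Japan J. Appl. Math.} 6 (1989), 259--290.
\bibitem{Ki2} J. Kigami, Distributions of localized eigenvalues of Laplacians on post critically finite self-similar sets, \emph{J. Funct. Anal.} 156 (1998), 170--198.
\bibitem{Ki3} J. Kigami, \emph{Analysis on Fractals}, Cambridge University Press, 2001.
\bibitem{KL} J. Kigami and M. L. Lapidus, Weyl's problem for the spectral distribution of Laplacians on p.c.f. self-similar fractals, \emph{Comm. Math. Phys.} 158 (1993), 93--125.
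\bibitem{Ku} S. Kusuoka, A diffusion process on a fractal, in \emph{Probabilistic Methods in Mathematical Physics}, Academic Press, 1987, 251--274.
\bibitem{MT} L. Malozemov and A. Teplyaev, Self-similarity, operators and dynamics, \emph{Math. Phys. Anal. Geom.} 6 (2003), 201--218.
\bibitem{NS} K. Naimark and M. Solomyak, Eigenvalue estimates for the weighted Laplacian on metric trees, \emph{Proc. London Math. Soc.} 80 (2000), 690--724.
\bibitem{OS} J. Owen and R. S. Strichartz, Boundary value problems for harmonic functions on a domain in the Sierpinski gasket, \emph{Indiana Univ. Math. J.} 61 (2012), 319--335.
\bibitem{Q} H. Qiu, Exact spectrum of the Laplacian on a domain in the Sierpinski gasket, \emph{J. Funct. Anal.} 277 (2019), 806--888. Our theorem numbers and comments refer to the preprint arXiv:1206.1381.
\bibitem{RT} R. Rammal and G. Toulouse, Random walks on fractal structures and percolation clusters, \emph{J. Physique Lett.} 44 (1983), L13--L22.
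\bibitem{Sa} C. Sabot, Spectral properties of self-similar lattices and iteration of rational maps, \emph{M\'em. Soc. Math. Fr.} 92 (2003).
\bibitem{St} R. S. Strichartz, \emph{Differential Equations on Fractals: A Tutorial}, Princeton University Press, 2006.
\end{thebibliography}

\end{document}
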